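\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\SP}[2]{\langle #1|#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\HR}{\mathscr{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\const}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}

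\begin{document}

\title{Fixed point annihilation for a quantum spin interacting with three
sub-Ohmic Bose fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the SU(2)-symmetric spin-boson, or Bose-Kondo, model for a
spin $S$ and spectral density $g^2\omega^s$, $0<s<1$. Semi-classical
computations and simulations predict that two fixed points of this model
annihilate when $1-s$ reaches a threshold, equal to $1/(\pi S)$ at large spin,
beyond which the spin is localized however weak the coupling is. We prove that,
as $S\to\infty$, the ground state spin correlation is given by the predicted
renormalization group flow, uniformly in the coupling constant and in time,
infinite time included. This yields the threshold with its constant $1/\pi$ and
an explicit formula for the limiting order parameter. Furthermore, for every
spin, $S=1/2$ included, we prove localization at all non-zero couplings in an
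explicit range of exponents.
\end{abstract}

\section{Introduction}\label{sec-intro}

This article concerns the long-time behavior of a quantum spin whose three
components are coupled linearly to three independent, gapless Bose fields. Each
field tends to freeze the component it is coupled to. As the components do not
commute, these tendencies compete. The resulting \emph{Bose-Kondo model}
originates in the theory of quantum spin glasses, of impurities in critical
magnets, and of heavy fermion metals \cite{SY,SmithSi,Sengupta,SBV,Si}. It also
describes a line defect in a free conformal field theory \cite{CKMR,CGT}.

An expansion in $1-s$, where $\omega^s$ is the spectral density of the fields,
predicts a critical phase at weak coupling, with spin correlations decaying
like $t^{-(1-s)}$. In the early literature this behavior was extrapolated down
to $s=0$. In 2022, three groups \cite{CKMR,BGT,Nahum} found by formal large spin
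expansions that the extrapolation fails. According to them, the stable fixed
point collides with an unstable one at $1-s=1/(\pi S)$ and both disappear. For
smaller $s$, correlations should then fail to decay for \emph{every} non-zero
coupling. Nahum \cite{Nahum} conjectured that the same happens for all spins.
For $S=1/2$, Weber and Vojta \cite{WV} observed the collision numerically at
$s\approx0.654$; see also \cite{Guo,Weber} for anisotropic models. We are not
aware of a proof of the large spin flow, or of the disappearance of the critical
phase for any value of $S$. Our aim is to prove both.

The first subsection below contains the results and a plan of the proofs. In the
second one we comment on earlier work and on the origin of our methods. A list
of symbols is given in App.~\ref{app-symbols}.

\subsection{The large spin flow and main results}\label{ssec-results}

Let $S\in\{\frac12,1,\frac32,\dots\}$ and let $\V S=(S_1,S_2,S_3)$ be the spin
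matrices on $\CC^{2S+1}$, so that $[S_1,S_2]=iS_3$ and
$\V S\cdot\V S=S(S+1)$. Let $g>0$, $0<s<1$, and
$$
\ve:=1-s,\qquad v(\omega):=\omega^{s/2}.
$$
Given an infrared cutoff $\sigma\in(0,1]$, let $\HR_\sigma$ be the tensor
product of $\CC^{2S+1}$ with the bosonic Fock space over
$L^2([\sigma,1],\Id\omega)\otimes\CC^3$. The Hamiltonian is
\begin{equation}\label{def-H}
H_\sigma:=\Id\Gamma(\omega)+g\,\V S\cdot\V\vp(v),\qquad
\V\vp(f):=\V a^\dagger(f)+\V a(f).
\end{equation}
The bottom $E_\sigma$ of its spectrum is an eigenvalue. With a normalized ground
state $\psi$ we associate a measure on $[0,\infty)$ of mass $S(S+1)$,
\begin{equation}\label{def-mu}
\mu_\sigma(I):=\sum_{l=1}^3\SP{S_l\psi}{1_I(H_\sigma-E_\sigma)S_l\psi}.
\end{equation}
These measures form a tight family; see \eqref{f-sum}. By a \emph{ground state
correlation function} we mean a function
$$
C(t):=\int e^{-tE}\Id\mu(E),\quad t\ge0,\qquad C(\infty):=\mu(\{0\}),
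$$
where $\mu$ is a weak limit of measures \eqref{def-mu} along a sequence
$\sigma\downarrow0$. All our statements hold for every such function. The spin
is called \emph{localized} if the order parameter $C(\infty)$ is strictly
positive.

To describe the predicted flow we set
\begin{equation}\label{def-lambda}
\kappa:=S\ve,\qquad\alpha_0:=g^2S,\qquad\lambda(u):=\alpha_0e^{\kappa u},
\end{equation}
and let $Z:[0,\infty)\to(0,1]$ be the decreasing function solving
\begin{equation}\label{ODE}
Z'=-\frac{2\lambda Z^2}{1+\pi^2\lambda^2Z^2},\qquad Z(0)=1.
\end{equation}
Then the running coupling $\alpha:=\lambda Z$ satisfies
\begin{equation}\label{flow}
\alpha'=\kappa\alpha-\frac{2\alpha^2}{1+\pi^2\alpha^2}.
\end{equation}
In the variable $1/(\pi\alpha)$ this is the leading order of
\cite[Eq.~(5)]{Nahum}. For $\kappa\le1/\pi$, it has the fixed points
$\alpha_\pm:=(1\pm\sqrt{1-\pi^2\kappa^2})/(\pi^2\kappa)$, which merge at
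$\kappa=1/\pi$. For $\kappa>1/\pi$, it has no positive fixed point.

\begin{theorem}\label{thm-flow}
For every $\kappa_0>0$,
$$
\lim_{S\to\infty}\,\sup\big|S^{-2}C(t)-Z(S^{-1}\ln t)\big|=0,
$$
where the supremum is taken over all $s\in(0,1-\kappa_0/S]$, all $g>0$, all
ground state correlation functions $C$, and all $t\in[1,\infty]$.
\end{theorem}

\begin{corollary}\label{cor-threshold}
{\rm(1)} For every $\kappa_1>1/\pi$, there exist $c,S_*>0$ such that
$C(\infty)\ge cS^2$, for all $S\ge S_*$, all $s\le1-\kappa_1/S$, and all $g>0$.

\smallskip\noindent
{\rm(2)} Let $S\to\infty$ with $\kappa,\alpha_0>0$ fixed. If $\kappa\le1/\pi$
and $\alpha_0\le\alpha_+$, then $S^{-2}C(\infty)\to0$. In all other cases,
\begin{equation}\label{order}
S^{-2}C(\infty)\longrightarrow\exp\Big(-\int_{\alpha_0}^\infty
\frac{2\,\Id\alpha}{\kappa(1+\pi^2\alpha^2)-2\alpha}\Big)>0.
\end{equation}
{\rm(3)} Let $S\to\infty$ with $\kappa>0$ fixed. Then
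$$
\inf_{g>0}S^{-2}C(\infty)\longrightarrow
\begin{cases}
0,&\kappa\le1/\pi,\\[1mm]
\exp\Big(-\dfrac{\pi+2\arcsin(1/(\pi\kappa))}{\sqrt{\pi^2\kappa^2-1}}\Big),
&\kappa>1/\pi.
\end{cases}
$$
\end{corollary}

Our second theorem does not involve any limit in $S$.

\begin{theorem}\label{thm-all-S}
For all $S$, $s$, and $g>0$, every ground state correlation function satisfies
$$
C(\infty)\ge S^2-\frac{9s}{1-s}\,S.
$$
If $S=1/2$, then $9$ can be replaced by $5$. In particular, the spin is
localized at every non-zero coupling if $s<S/(S+9)$, and for $S=1/2$ if
$s<1/11$.
\end{theorem}

The proofs consist of four steps:

\smallskip\noindent\emph{Step 1.}
In Sect.~\ref{sec-IR} we derive an infrared bound for the complex
susceptibility. Together with angular momentum conservation and a variational
argument it implies Thm.~\ref{thm-all-S}. It also controls all scales on which
$\lambda$ is large.

\smallskip\noindent\emph{Step 2.}
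In Sect.~\ref{sec-j} we decompose the torque acting on the spin according to
the energy of an intermediate state. Seen from lower energies, each piece is a
time derivative. This defines a vector $\V j_\rho$ representing the angular
momentum carried by the energies above $\rho$. Simple bounds on $\V j_\rho$
control all scales on which $\lambda$ is small.

\smallskip\noindent\emph{Step 3.}
In Sect.~\ref{sec-scatt} we compute how a single boson of energy $\rho$ is
scattered when $S$ is large. Its polarization is rotated about the slow part of
the spin by the angle $2\arctan(\pi\alpha)$. The error is expressed by two
defects: the failure of $\V j_\rho$ to be proportional to $\V S\psi$, and the
failure of the slow spin to have length $SZ^{1/2}$.

\smallskip\noindent\emph{Step 4.}
In Sect.~\ref{sec-weights} we differentiate the squared norms of both defects
with respect to the scale. A weighted Gronwall estimate shows that they stay
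small, and Thm.~\ref{thm-flow} follows.

\begin{remark}\label{rem-scope}
(1) Below the threshold we prove $C(\infty)=o(S^2)$ for $\alpha_0\le\alpha_+$.
We do not prove that $C(\infty)$ vanishes exactly at finite $S$. The constant
$1/\pi$ is optimal in the sense of Cor.~\ref{cor-threshold}(3).

\smallskip\noindent
(2) For $S=1/2$, the range $s<1/11$ is much smaller than the one found
numerically in \cite{WV}. As $s\downarrow0$, our lower bound tends to $S^2$, the
value of the order parameter reported there for all couplings.
\end{remark}

\subsection{Related results and origin of the methods}

\begin{remark}\label{rem-lit}
(1) If a spin $1/2$ in a transverse field is coupled to only one Bose field,
then integrating out the field gives a ferromagnetic Ising model on the line.
The rigorous results on localization in \cite{SD,Spohn,BHKP} rest on this
representation. There, localization requires a sufficiently large coupling. No
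Ising representation is available for \eqref{def-H}, and we use no correlation
inequalities.

\smallskip\noindent
(2) The operator \eqref{def-H} is a special case of the matrix-valued fiber
Hamiltonians of G\"uneysu, Matte, and M{\o}ller \cite{GMM}.
They deal with non-commuting couplings by keeping the
field in Fock space and studying a Hilbert space-valued differential equation.
Its unbounded noise coefficient is skew-symmetric, so that differentiating
squared norms and applying Gronwall's lemma gives pathwise bounds. Our estimates
resemble this scheme, with imaginary time replaced by the logarithm of the energy
scale. The role
of the noise is played by the bosons of energy $\rho$, and its coefficient is the
vector product with the slow spin. The skew-symmetry of this coefficient is what
allows us to treat couplings $\alpha$ of any size in Prop.~\ref{prop-key}.
Moreover, the positivity behind Lem.~\ref{lem-IR} is the second order form of
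the contractivity exploited in \cite{GMM}. No theorem of \cite{GMM} is needed
below.

\smallskip\noindent
(3) The use of infrared bounds and sum rules to prove long-range order goes
back to \cite{FSS,DLS}. Asymptotic fields are a classical tool \cite{HK,DG}, and
\eqref{in-out} is known in quantum optics as an input-output relation
\cite{GC}. The absorption of an error by a dissipation term in
Sect.~\ref{sec-weights} is modeled on the uniqueness proof for backward
stochastic differential equations \cite{PP}. In App.~\ref{app-PF} we adapt the
argument of Lieb and Mattis \cite{LM}, using positivity in Fock space as in
\cite{Fr}.
\end{remark}

\section{Definitions and basic bounds}\label{sec-def}

Unless stated otherwise, we fix $\sigma\in(0,1)$ and a normalized ground state
$\psi$ of $H_\sigma$. None of our constants depends on these choices.

\subsection{Operators in Fock space}\label{ssec-Fock}

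Scalar products and annihilation operators are anti-linear in their first
argument. Bold letters denote triples of operators or of vectors. In the
products $\V X\cdot\V Y$ and
$(\V X\times\V Y)_l=\sum_{m,n}\epsilon_{lmn}X_mY_n$ the order of the factors is
kept. A triple of vectors carries the norm of $\HR_\sigma^3$, and bounds on
triples of operators are meant componentwise.

The operator $H_\sigma$ is self-adjoint on the domain of the number operator.
Its spectrum below $E_\sigma+\sigma$ is discrete; compare \cite{DG}. (If
$\omega$ is replaced by a step function $\ge\sigma$, then only finitely many
modes are coupled and this is clear. The property survives the norm resolvent
limit in which the step functions converge uniformly.) We put
$$
h:=H_\sigma-E_\sigma,\quad P_\rho:=1_{[0,\rho]}(h),\quad
\sD:=\bigcup_{\rho>0}\Ran P_\rho,\quad X(t):=e^{ith}Xe^{-ith},
$$
and write $\dot X:=i[h,X]$ in the sense of forms on the domain of $h$. For
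bounded real $f$, let
$\V L(f):=-i\int f(\omega)\,\V a_\omega^\dagger\times\V a_\omega\,\Id\omega$.
The commutation relations give
\begin{align}
\label{dot-phi}
\dot{\V\vp}(f)&=\V\vp(i\omega f)-2g\,\Im\SP vf\,\V S,\qquad
f\in L^2([\sigma,1]),\\
\label{dot-S}
\dot{\V S}&=g\V\vp(v)\times\V S,\qquad\dot{\V L}(f)=-g\V\vp(fv)\times\V S.
\end{align}
The total angular momentum $\V J:=\V S+\V L(1)$ generates a representation of
SU(2) commuting with $h$. We recall the pull-through formula,
\begin{equation}\label{pull}
\V a_\omega\psi=-gv(\omega)(h+\omega)^{-1}\V S\psi,\quad\text{a.e. }\omega.
\end{equation}
Combined with $\sum_l[S_l,[S_l,S_m]]=2S_m$ it yields
\begin{equation}\label{f-sum}
\int E\,\Id\mu_\sigma(E)=-g\SP\psi{\V S\cdot\V\vp(v)\psi}\le2g^2S(S+1)/s.
\end{equation}
For real $f$, we finally introduce the force
$\V F(f):=\V\vp(f)+2g\SP v{f/\omega}\V S$.

\begin{lemma}\label{lem-Weyl}
Let $\rho>0$ and $f\in L^2([\sigma,1])$. Then
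\begin{equation}\label{Weyl1}
\|(h+\rho)^{-1/2}\dot{\V\vp}(f)(h+\rho)^{-1/2}\|\le\rho^{-1/2}\|\omega^{1/2}f\|.
\end{equation}
If $f$ is real, then
\begin{equation}\label{Weyl2}
\|P_\rho\V F(f)P_\rho\|\le2\rho^{1/2}
\min\big\{\|\omega^{-1/2}f\|,\ \rho\|\omega^{-3/2}f\|\big\}.
\end{equation}
\end{lemma}

\begin{proof}
For all $r\in\RR$, we have
$0\le e^{ir\vp_l(f)}he^{-ir\vp_l(f)}=h-r\dot\vp_l(f)+r^2\|\omega^{1/2}f\|^2$.
Choosing $r=\pm\rho^{1/2}/\|\omega^{1/2}f\|$ we obtain \eqref{Weyl1}. For real
$f$, \eqref{dot-phi} shows that $\V F(f)=-\dot{\V\vp}(if/\omega)$ and
$\V\vp(if/\omega)=\dot{\V\vp}(f/\omega^2)$. Now \eqref{Weyl2} follows from
\eqref{Weyl1} and $\|P_\rho\dot XP_\rho\|\le\rho\|P_\rho XP_\rho\|$.
\end{proof}

\subsection{Energy transfer and asymptotic fields}\label{ssec-asy}

Let $\mathcal W$ be the algebra of functions
$f(\nu)=\int\check f(t)e^{it\nu}\Id t$ on $\RR$ with
$\|f\|_{\mathcal W}:=\|\check f\|_1<\infty$. This norm is dilation invariant and
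dominated by the $H^1$-norm. We write $f^-(\nu):=f(-\nu)$. If $X$ is bounded or
linear in the fields, we define on $\sD$
$$
X[f]:=\int\check f(t)X(t)\,\Id t.
$$
Thus $X[f]$ weights a transition from energy $E'$ to energy $E$ with $f(E-E')$.
In particular, for compact $I$ and $I'$, the operator $1_I(h)X[f]1_{I'}(h)$
vanishes if $f=0$ near $I-I'$, and equals $1_I(h)X1_{I'}(h)$ if $f=1$ near
$I-I'$. Moreover, $X[f]\psi=f(h)X\psi$, and $X[f]^*=X^*[f^-]$ on $\sD$ for real
$f$.

We fix a smooth non-increasing function $\theta$ with $\theta=1$ on
$(-\infty,1]$ and $\theta=0$ on $[2,\infty)$, and put
$\vt(\nu):=-\nu\theta'(\nu)\ge0$. We also fix a real
$w\in C_0^\infty((\frac14,4))$ equal to $1$ near $[\frac12,2]$. We write
$\theta_\rho:=\theta(\cdot/\rho)$ and define $\vt_\rho$ and $w_\rho$ in the same
way. When they act on vectors, $\theta_\rho$ and $\vt_\rho$ stand for
$\theta_\rho(h)$ and $\vt_\rho(h)$. Notice that
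$\rho\partial_\rho\theta_\rho=\vt_\rho$ and
$\int_0^\infty\vt(\nu)\Id\nu/\nu=1$. Finally,
$$
\zeta:=\theta_{1/4},\quad\V F:=\V F(g\zeta v),\quad
M(\nu):=g^2\,\mathrm{p.v.}\!\int_\sigma^1
\frac{\zeta(\omega)v(\omega)^2}{\omega}\,\frac{2\nu^2}{\omega^2-\nu^2}\,\Id\omega.
$$

For $q\in C_0^\infty((\sigma,1))$, the outgoing ($+$) and incoming ($-$)
creation operators are
\begin{equation}\label{def-asy}
\V a^{\pm\dagger}(q):=\V a^\dagger(q)
+ig\int_0^{\pm\infty}\SP v{e^{-it\omega}q}\,\V S(t)\,\Id t.
\end{equation}
The integral converges in norm. We denote the adjoints by $\V a^\pm(q)$ and set
$$
\V\Sigma(q):=\V a^{+\dagger}(q)+\V a^{-\dagger}(q),\qquad
\V D(q):=\V a^{+\dagger}(q)-\V a^{-\dagger}(q).
$$

\begin{lemma}\label{lem-asy}
{\rm(1)} For each fixed sign, the asymptotic fields leave $\sD$ invariant and
satisfy the canonical commutation relations. Furthermore,
$\V a^{\pm\dagger}(q)[f]=\V a^{\pm\dagger}(fq)$ for smooth $f\in\mathcal W$, and
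$\V a^\pm(q)\psi=0$. If $q$ is supported in $[\omega_0,1)$, then
\begin{equation}\label{asy-bound}
\|\V a^\pm(q)P_\rho\|\le\|\V a^{\pm\dagger}(q)P_\rho\|
\le(1+\rho/\omega_0)^{1/2}\|q\|.
\end{equation}
{\rm(2)} For $q\in C_0^\infty((\sigma,1))$ and
$f\in C_0^\infty((\sigma,\infty))$,
\begin{equation}\label{in-out}
\V D(q)=2\pi ig\,\V S[vq],\qquad
\V F[f]=\tfrac g2\V\Sigma(\zeta vf)-\V S[Mf].
\end{equation}
\end{lemma}

\begin{proof}
(1) For every $q\in L^2$, Duhamel's formula reads
\begin{equation}\label{Duhamel}
e^{ith}\V a^\dagger(e^{-it\omega}q)e^{-ith}
=\V a^\dagger(q)+ig\int_0^t\SP v{e^{-ir\omega}q}\,\V S(r)\,\Id r.
\end{equation}
Hence \eqref{def-asy} is the limit of the left hand side as $t\to\pm\infty$.
This gives the commutation relations in the sense of forms, as well as
$\V a^{\pm\dagger}(q)(t)=\V a^{\pm\dagger}(e^{it\omega}q)$. Consequently,
$\V a^{\pm\dagger}(q)$ raises and $\V a^\pm(q)$ lowers the energy by an amount in
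the support of $q$. This implies all assertions except for \eqref{asy-bound}.

Let $\|q\|=1$, let $a$ be a component of $\V a^\pm(q)$, and put
$c_n:=\|a1_{[0,n\omega_0)}(h)\|^2$. Then $c_1=0$. For a unit vector $\phi$ with
energy below $(n+1)\omega_0$, we have
$\|a\phi\|^2\le\|a^*a\phi\|\le(c_n+1)^{1/2}\|a\phi\|$. Thus
$c_{n+1}\le c_n+1$, and \eqref{asy-bound} follows.

(2) The first identity is immediate from \eqref{def-asy}. From \eqref{Duhamel}
and \eqref{def-asy} we read off, for $q:=g\zeta v$,
\begin{align*}
\V a^\dagger(q)[f]&=\V a^\dagger(fq)
+g\V S\Big[\int(vq)(\omega)\frac{f(\cdot)-f(\omega)}{\cdot-\omega}\Id\omega\Big],\\
\V a^\dagger(fq)&=\tfrac12\V\Sigma(fq)
+g\V S\Big[\mathrm{p.v.}\!\int\frac{(vfq)(\omega)}{\cdot-\omega}\Id\omega\Big].
\end{align*}
The first line holds for every Schwartz function $f$. Applying it to $\bar f^-$
and taking adjoints we find
$\V a(q)[f]=-g\V S[f\int(vq)(\omega)(\cdot+\omega)^{-1}\Id\omega]$. Adding these
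formulas to $2g\SP v{q/\omega}\V S[f]$ gives the second identity.
\end{proof}

\section{An infrared bound and localization for every spin}\label{sec-IR}

In this section $S$, $s$, and $g$ are arbitrary. For $k>0$ and $\rho\in(0,1]$,
we put
\begin{equation}\label{def-y}
\Delta(k):=g^2\int_\sigma^1\frac{v^2}\omega\,\frac{2k^2}{\omega^2+k^2}\,\Id\omega,
\qquad y(\rho):=g^2\int_\rho^1\frac{v^2}{\omega^2}\,\Id\omega.
\end{equation}
For linear combinations $X,Y$ of spin and field operators we define the
sesqui-linear form
$$
\chi_k(X,Y):=\SP{X\psi}{(h-ik)^{-1}Y\psi}+\SP{Y^*\psi}{(h+ik)^{-1}X^*\psi}.
$$
Since $h\ge0$, we have $\Re\chi_k(X,X)\ge0$.

\begin{lemma}\label{lem-IR}
Let $\V e\in\CC^3$ be a unit vector, $A:=\V e\cdot\V S$, and
$\chi:=\chi_k(A,A)$. Then $\Delta(k)|\chi|^2\le\Re\chi$.
\end{lemma}

\begin{proof}
From $h\psi=0$ we obtain
$$
\chi_k(X,[h,Y]-ikY)=\SP\psi{[X^*,Y]\psi}=\chi_k([h,X]+ikX,Y).
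$$
Let $f_0:=gv/\omega$, $B:=-i\V e\cdot\V\vp(if_0)$, and
$B_\pm:=\V e\cdot\V\vp(f_0/(\omega\mp ik))$. By \eqref{dot-phi} and the
commutation relations,
$$
[h,B_\pm]\mp ikB_\pm=B\pm\tfrac{i\Delta}kA,\qquad[B^*,B_+]=\tfrac\Delta{k^2}.
$$
Since the spin commutes with the fields, it follows that
$$
\chi_k(A,B)=\chi_k(B,A)=-\tfrac{i\Delta}k\chi,\qquad
\chi_k(B,B)=\tfrac\Delta{k^2}-\tfrac{\Delta^2}{k^2}\chi.
$$
For $X=B+r\Delta A/k$ with $r\in\RR$, the inequality $\Re\chi_k(X,X)\ge0$
therefore reads $\Delta^{-1}+(r^2-1)\Re\chi+2r\,\Im\chi\ge0$. As $r$ is
arbitrary, $(\Im\chi)^2\le(\Delta^{-1}-\Re\chi)\Re\chi$.
\end{proof}

According to Lem.~\ref{lem-PF}, each $H_\rho$ has a normalized ground state
$\psi_\rho$ with $J_3\psi_\rho=S\psi_\rho$ and $J_+\psi_\rho=0$. Here
$J_\pm:=J_1\pm iJ_2$, and $S_\pm$ are defined likewise. We set
$\mm_\rho:=\SP{\psi_\rho}{S_3\psi_\rho}$, so that $\mm_1=S$.

\begin{lemma}\label{lem-m}
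Let $\gamma:=1/2$ if $S=1/2$, and $\gamma:=3/2$ otherwise. Then
$S^2-\mm_\rho^2\le4\gamma S^2y(\rho)$.
\end{lemma}

\begin{proof}
Let $\rho<1$. We take $\sigma=\rho$ and $\psi=\psi_\rho$, and abbreviate
$\mm:=\mm_\rho$ and $y:=y(\rho)$. Since $|\mm|\le S$, it suffices to show that
$S-\mm\le\gamma y(S+\mm)$. Let $\nu_\pm$ be the spectral measures of $h$ in the
vectors $S_\mp\psi/\sqrt2$. By \eqref{pull},
\begin{equation}\label{Ward}
S-\mm=\SP\psi{L_3(1)\psi}
=g^2\int_\rho^1v^2\int\frac{\Id(\nu_+-\nu_-)(E)}{(E+\omega)^2}\,\Id\omega.
\end{equation}
If $S=1/2$, then $\nu_+$ has mass $(S+\mm)/2$, and the claim follows.

In general, let $\chi(k):=\chi_k(A,A)$ with $A=S_-/\sqrt2$. Then
$\Im\chi(k)=\int k(E^2+k^2)^{-1}\Id(\nu_+-\nu_-)$. Because of
$$
\frac1{(E+\omega)^2}=\frac4\pi\int_0^\infty\frac k{E^2+k^2}\,
\frac{\omega k}{(\omega^2+k^2)^2}\,\Id k,\qquad E\ge0,
$$
\eqref{Ward} says that $S-\mm=\frac1\pi\int_0^\infty\Delta'\,\Im\chi\,\Id k$.
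The Cauchy-Schwarz inequality in $\omega$ gives
$$
\int_0^\infty\frac{\Delta'^2}\Delta\,\Id k\le g^2\int_\rho^1\frac{v^2}\omega
\int_0^\infty\frac{8\omega^4\,\Id k}{(\omega^2+k^2)^3}\,\Id\omega=\frac{3\pi}2y.
$$
Moreover, $\int_0^\infty\Re\chi\,\Id k=\frac\pi2(\nu_++\nu_-)((0,\infty))$.
Lem.~\ref{lem-IR} and the Cauchy-Schwarz inequality in $k$ thus imply
$$
(S-\mm)^2\le\tfrac34y\,(\nu_++\nu_-)((0,\infty)).
$$
The mass of $\nu_++\nu_-$ is $\SP\psi{(S_1^2+S_2^2)\psi}\le S(S+1)-\mm^2$. The
vector $J_-\psi/\sqrt{2S}$ is a normalized ground state, and
$\SP{J_-\psi}{S_-\psi}=2\mm$. Hence $\nu_+(\{0\})\ge\mm^2/S$. Altogether,
$(S-\mm)^2\le\frac34y(1+1/S)(S^2-\mm^2)$, which proves the claim for $S\ge1$.
\end{proof}

\begin{proposition}\label{prop-tail}
Every ground state correlation function satisfies
\begin{align}
\label{tail}
0\le C(t)-C(\infty)&\le\frac{3s}{\ve g^2}\,t^{-\ve},&&t\ge1,\\
\label{lower}
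C(\infty)&\ge\mm_\rho^2-\frac{3s^2}{\ve g^2}\,\rho^\ve,&&\rho\in(0,1].
\end{align}
\end{proposition}

\begin{proof}
We apply Lem.~\ref{lem-IR} to $A=S_1,S_2,S_3$ and let $\sigma\downarrow0$. In
this limit $\Delta(k)\ge g^2\min\{k,1\}^s/s$, whence
$$
\int\frac{2E}{E^2+k^2}\,\Id\mu(E)\le\frac{3s}{g^2}\max\{k^{-s},1\}.
$$
For $E>0$, we have
$$
\phi_\omega(E):=1-\frac{E^2}{(E+\omega)^2}
=\int_0^\infty\frac{2E}{E^2+k^2}\,p(k/\omega)\,\Id k,\qquad
p(x):=\frac{1+3x^2}{\pi(1+x^2)^2}.
$$
Here $0\le p\le1$ and $\int_0^\infty p=1$, so that
$\int_0^\infty p(x)\max\{x^{-s},1\}\Id x\le1/\ve$. It follows that
\begin{equation}\label{phi-bound}
\int_{(0,\infty)}\phi_\omega\,\Id\mu\le\frac{3s}{\ve g^2}\,\omega^\ve,\qquad
0<\omega\le1.
\end{equation}
This proves \eqref{tail}, because
$e^{-E/\omega}\le\omega/(E+\omega)\le\phi_\omega(E)$.

Next, let $\sigma<\rho$. As a trial vector for $H_\sigma$ we take the product of
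$\psi_\rho$ with the coherent state of the modes in $[\sigma,\rho]$ having
amplitude $-g\mm_\rho v/\omega$ in the third polarization. This gives
$E_\sigma\le E_\rho-g^2\mm_\rho^2\int_\sigma^\rho\omega^{s-1}\Id\omega$. On the
other hand, by $H_\rho\ge E_\rho$ and \eqref{pull},
\begin{align*}
E_\sigma&\ge E_\rho+\int_\sigma^\rho\big(\omega\|\V a_\omega\psi\|^2
+2gv\,\Re\SP{\V S\psi}{\V a_\omega\psi}\big)\Id\omega\\
&=E_\rho-g^2\int_\sigma^\rho\omega^{s-1}\int\phi_\omega\,\Id\mu_\sigma\,\Id\omega.
\end{align*}
We compare both bounds and let $\sigma\downarrow0$ to get
$$
\mm_\rho^2\le s\rho^{-s}\int_0^\rho\omega^{s-1}\int\phi_\omega\,\Id\mu\,\Id\omega.
$$
Now \eqref{lower} follows from $\phi_\omega(0)=1$ and \eqref{phi-bound}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-all-S}]
Given $Y>0$, define $\rho$ by $\rho^\ve=\min\{1,g^2/(\ve Y)\}$. Then
$y(\rho)\le Y$. Lem.~\ref{lem-m} and \eqref{lower} yield
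$$
C(\infty)\ge S^2-4\gamma S^2Y-\frac{3s^2}{\ve^2Y}.
$$
The optimal $Y$ gives $C(\infty)\ge S^2-4\sqrt{3\gamma}\,Ss/\ve$. Finally,
$4\sqrt{9/2}<9$ and $4\sqrt{3/2}<5$.
\end{proof}

\section{Angular momentum as a function of the scale}\label{sec-j}

This section and the next two serve to prove Thm.~\ref{thm-flow}. We shall work
under the following hypothesis.

\begin{hyp}\label{hyp-K}
A number $K\ge1$ is fixed, $s\ge1/2$, and $g^2S\le K$. The scale $\rho$
satisfies $16\sigma\le\rho\le\rho_0:=1/64$.
\end{hyp}

The symbol $\const$ denotes constants that depend only on $K$ and on the fixed
functions $\theta$ and $w$. Their values may change from line to line. We
abbreviate
$$
g_\rho:=g\rho^{-\ve/2},\quad q_\rho:=\rho^{-\ve/2}\vt_\rho/v,\quad
q_\rho':=\rho^{-\ve/2}w_\rho/v,\quad\eta_\rho:=\ve+\rho+(\sigma/\rho)^s.
$$
Then $y(\rho)=\int_\rho^1g_r^2\,\Id r/r$ and $\|q_\rho\|,\|q_\rho'\|\le\const$.
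By \eqref{in-out},
\begin{equation}\label{S-D}
2\pi ig_\rho\,\vt_\rho\V S\psi=\V D(q_\rho)\psi,\qquad
2\pi ig_\rho\,\V S[w_\rho]=\V D(q_\rho').
\end{equation}
Splitting $g\zeta v$ at $\omega=r$ in \eqref{Weyl2} we further obtain
\begin{equation}\label{F-bound}
\|P_r\V FP_r\|\le\const\,rg_r,\qquad r>0.
\end{equation}
If the integral defining $M$ is extended to $(0,\infty)$ and $\zeta$ is replaced
by $1$, the result is $-\pi\tan(\pi\ve/2)g^2\nu^s$. For $\nu\in[\rho/4,4\rho]$,
the two corrections are non-singular integrals over $(0,\sigma)$ and
$(\frac14,\infty)$. They are of order $g^2\sigma^s$ and $g^2\rho^2$,
respectively, and each derivative costs a factor $\const/\rho$. Hence
\begin{equation}\label{M-bound}
|M^{(n)}(\nu)|\le\const\,\eta_\rho\,g^2\rho^{s-n},\qquad
\nu\in[\rho/4,4\rho],\ n=0,1,2.
\end{equation}

\begin{definition}[Torque]\label{def-torque}
For a bounded Borel function $G$ and $r>0$, we set
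$$
P_r\V\tau(G):=\tfrac12P_r\big(\V F\times G(h)\V S-\V S\times G(h)\V F\big)\psi.
$$
\end{definition}

This is well-defined because $P_r\V F$ is bounded. It does not change if a
multiple of $\V S$ is added to $\V F$. Therefore, \eqref{dot-S} implies
\begin{equation}\label{tau1}
P_r\V\tau(1)=ihP_r(\V S+\V L(1-\zeta))\psi.
\end{equation}
The next lemma shows that the contribution of high intermediate energies can be
divided by $h$ as well.

\begin{lemma}\label{lem-k}
{\rm(1)} There exist $\V k_\rho\in(\Ran P_{\rho/2})^3$, depending measurably on
$\rho$, such that $ih\V k_\rho=P_{\rho/2}\V\tau(\vt_\rho)$ and
\begin{gather}
\label{k-bound}
\|\V k_\rho\|\le\const\,g_\rho\|\vt_\rho\V S\psi\|,\\
\label{k-main}
\big\|\V k_\rho-\tfrac1{8\pi}P_{\rho/2}\V\Sigma(q_\rho')^*\times\V D(q_\rho)\psi\big\|
\le\const\,\eta_\rho.
\end{gather}
{\rm(2)} There exists $\V k_*\in(\Ran P_{\rho_0/2})^3$ with
$ih\V k_*=P_{\rho_0/2}\V\tau(1-\theta_{\rho_0})$ and
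$\|\V k_*\|\le\const S^{1/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $P:=P_{\rho/2}$. If $X=PX$ is bounded and
$p,p'\in\mathcal W$, we define
$$
\dd_p(X):=\int it\,\check p(t)\int_0^1e^{-irth}Xe^{ith}\,\Id r\,\Id t.
$$
Carrying out the $r$-integration after multiplying by $h$, we find
\begin{equation}\label{div-diff}
Xp(h)-X[p^-]=h\,\dd_p(X),\qquad\|\dd_p(X)\|\le\|p'\|_{\mathcal W}\|X\|.
\end{equation}

\emph{Step 2.} Let $G$ be real, smooth, and supported in $[\rho,R]$, and let
$Q:=1_{[\rho,R]}(h)$. Choose a real $\tilde w\in C_0^\infty((\sigma,1))$ equal to
$1$ near $[\rho/2,\min\{R,\frac12\}]$ and put
$$
\V A:=P\V\Sigma(\tilde w/v)^*Q,\qquad\V B:=P\V SQ.
$$
Let $p,\tilde M\in\mathcal W$ be smooth and real, and equal to $\zeta v^2$ and
$M$, respectively, near $[\rho/2,R]$. Taking adjoints in \eqref{in-out} we get
\begin{equation}\label{PFQ}
P\V FQ=\tfrac g2\V A[p^-]-\V B[\tilde M^-].
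\end{equation}
For all test functions $f,f'$, Lem.~\ref{lem-asy}(1) gives
$\V a^\pm(f')\times\V a^{\pm\dagger}(f)\psi=0$, and hence
$\V D(f')^*\times\V\Sigma(f)\psi=-\V\Sigma(f')^*\times\V D(f)\psi$. Using this
and, twice, the first identity in \eqref{in-out}, we obtain
\begin{align*}
P\V S\times\V\Sigma(\zeta vG)\psi
&=-\frac1{2\pi ig}P\V D(\tilde w/v)^*\times\V\Sigma(\zeta vG)\psi\\
&=\frac1{2\pi ig}P\V\Sigma(\tilde w/v)^*\times\V D(\zeta vG)\psi
=\V Ap(h)\times G(h)\V S\psi.
\end{align*}
Since $G(h)\V F\psi=\frac g2\V\Sigma(\zeta vG)\psi-\tilde M(h)G(h)\V S\psi$, this
and \eqref{PFQ} imply
\begin{equation}\label{tau-G}
2P\V\tau(G)=\Big(\tfrac g2\big(\V A[p^-]-\V Ap(h)\big)
-\big(\V B[\tilde M^-]-\V B\tilde M(h)\big)\Big)\times G(h)\V S\psi.
\end{equation}
The identity remains true if $\tilde M$ agrees with $M$ near $[\rho/2,R]$ only up
to an additive constant.

\emph{Step 3.} To prove (1), we take $G=\vt_\rho$, $R=2\rho$,
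$\tilde w=w_\rho$, $\tilde M=Mw_\rho$, and $p=\rho^{-\ve}\omega w_\rho+p_1$ with
$p_1:=(\omega^s-\rho^{-\ve}\omega)w_\rho$. The first summand of $p$ contributes
$\rho^{-\ve}h\V A$ to $\V Ap(h)-\V A[p^-]$. By \eqref{div-diff} and
\eqref{tau-G}, the triple
$$
\V k_\rho:=\tfrac i2\big(\tfrac g2\rho^{-\ve}\V A+\tfrac g2\dd_{p_1}(\V A)
-\dd_{\tilde M}(\V B)\big)\times\vt_\rho\V S\psi
$$
thus solves $ih\V k_\rho=P\V\tau(\vt_\rho)$. From \eqref{asy-bound},
\eqref{S-D}, and \eqref{M-bound} we infer
\begin{gather*}
\|\V A\|\le\const\rho^{\ve/2},\qquad\|\V B\|+\|\vt_\rho\V S\psi\|\le\const/g_\rho,\\
\|p_1'\|_{\mathcal W}\le\const\,\ve\rho^{-\ve},\qquad
\|\tilde M'\|_{\mathcal W}\le\const\,\eta_\rho g_\rho^2.
\end{gather*}
Together with \eqref{S-D} these bounds give \eqref{k-bound} and \eqref{k-main}.

\emph{Step 4.} To prove (2), we take $\rho=\rho_0$ and
$G=(1-\theta_{\rho_0})\theta_{R/2}$, and let $R\to\infty$. Here $\tilde w$ and $p$
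can be chosen independently of $R$ and $\sigma$. For $\tilde M$ we take
$M-M(\infty)$, smoothly cut off below $\rho_0/2$. On $[\rho_0/4,\infty)$, the
function $M-M(\infty)$ and its first two derivatives are bounded by
$\const g^2\nu^{-2}$. Hence $\|\tilde M'\|_{\mathcal W}\le\const g^2$. As
$\|\V A\|\le\const$ and $\|\V B\|\le S$, we obtain $\V k_*$ from \eqref{div-diff}
and \eqref{tau-G}, with
$$
\|\V k_*\|\le\const(g+g^2S)\,\mu_\sigma([\rho_0,\infty))^{1/2}
\le\const\,gS\le\const S^{1/2}.
$$
In the second step we used \eqref{f-sum}.
\end{proof}

\begin{definition}[Angular momentum above the scale $\rho$]\label{def-j}
We set
$$
\V j_\rho:=\V S\psi+P_{\rho_0/2}\V L(1-\zeta)\psi-\V k_*
-\int_\rho^{\rho_0}\V k_r\,\frac{\Id r}r.
$$
\end{definition}

By \eqref{tau1}, Lem.~\ref{lem-k}, and \eqref{F-bound},
\begin{equation}\label{j-eq}
ihP_{\rho/2}\V j_\rho=P_{\rho/2}\V\tau(\theta_\rho),\qquad
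\|1_{[\rho/4,\rho/2]}(h)\V j_\rho\|\le\const\,g_\rho S.
\end{equation}

\begin{lemma}\label{lem-weak}
Assume that $y:=y(\rho)\le1$. Then
\begin{align}
\label{weak1}
\int(1-\theta_\rho)\,\Id\mu_\sigma&\le\const S^2(y^{1/2}+S^{-1/2}),\\
\label{weak2}
\|\V j_\rho-\V S\psi\|^2&\le\const S^2(y^{3/2}+S^{-1/2}).
\end{align}
\end{lemma}

\begin{proof}
Let $\V b_\omega:=\V a_\omega+(gv/\omega)\V S$ and
$\varkappa:=g^2\int_\sigma^1\omega^{s-1}\Id\omega\le2g^2$. The trial vector in the
proof of Prop.~\ref{prop-tail}, taken with $\rho=1$, shows that
$E_\sigma\le-\varkappa S^2$. For every unit vector $\phi\in\Ran P_1$, we thus have
$$
\int\omega\|\V b_\omega\phi\|^2\Id\omega=\SP\phi{H_\sigma\phi}+\varkappa S(S+1)
\le1+\varkappa S\le\const.
$$
We insert $\V a_\omega=\V b_\omega-(gv/\omega)\V S$ into
$\SP\phi{\V L(1-\zeta)\psi}$. Only $\omega\ge1/4$ contributes, and
$\V S\times\V S=i\V S$. Hence
$$
\|P_1\V L(1-\zeta)\psi\|\le\const(1+gS+g^2S)\le\const S^{1/2}.
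$$
Now Lem.~\ref{lem-k}, the Cauchy-Schwarz inequality, and
$\int_\rho^{\rho_0}\vt_r^2\,\Id r/r\le\const(1-\theta_\rho)$ give
\begin{equation}\label{weak3}
\|\V j_\rho-\V S\psi\|+\int_\rho^{\rho_0}\|\V k_r\|\frac{\Id r}r
\le\const S^{1/2}+\const\Big(y\int(1-\theta_\rho)\,\Id\mu_\sigma\Big)^{1/2}.
\end{equation}
The right hand side is at most $\const S(y^{1/2}+S^{-1/2})$. In particular,
$\|\V j_r\|\le\const S$ for $r\in[\rho,\rho_0]$. By \eqref{j-eq},
$$
\big|r\partial_r\SP{\V j_r}{\theta_{r/4}\V j_r}\big|
\le\const\,g_r^2S^2+\const S\|\V k_r\|.
$$
At $r=\rho_0$ the scalar product is at least $S^2-\const S^{3/2}$, by
\eqref{f-sum} and \eqref{weak3}. Integrating we obtain
$\SP{\V j_\rho}{\theta_{\rho/4}\V j_\rho}\ge S^2-\const S^2(y^{1/2}+S^{-1/2})$. By
\eqref{weak3} the same bound holds with $\V S\psi$ in place of $\V j_\rho$. Since
$\theta_{\rho/4}\le\theta_\rho$, this proves \eqref{weak1}. Inserting
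\eqref{weak1} into \eqref{weak3} we get \eqref{weak2}.
\end{proof}

\section{Scattering of one boson at large spin}\label{sec-scatt}

From now on we identify the scale $\rho$ with $u:=S^{-1}\ln(1/\rho)$, and a
prime on $Z$, $z$, $V$, $W$, $\mathcal L$, $\V T$, or $N$ denotes the derivative
$\Id/\Id u=-S\rho\,\partial_\rho$. With this identification,
$\lambda=g_\rho^2S$ and $y=\int_0^u\lambda$. We put $z:=Z^{1/2}$. Then
\eqref{ODE} implies
\begin{equation}\label{z-facts}
(1/z)'=\frac{\lambda z}{1+\pi^2\alpha^2},\qquad1\le1/Z\le1+2y,\qquad
|Z'|\le Z/\pi.
\end{equation}

\begin{definition}[Defects]\label{def-defects}
We set
\begin{align*}
\V T_\rho&:=S^{-1}(\V j_\rho-z^{-1}\V S\psi),&
V&:=\SP{\V T_\rho}{\theta_{\rho/4}\V T_\rho},\\
N_\rho&:=S^{-2}\V S\cdot\theta_\rho\V S\psi-Z\psi,&
W&:=\SP{N_\rho}{\theta_{\rho/4}N_\rho},
\end{align*}
where $z$ and $Z$ are evaluated at the scale $\rho$. For $\rho\le\rho_0/4$, we
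further set $d(\rho):=S^{1/2}\|\vt_\rho\V T_{4\rho}\|$.
\end{definition}

Our goal is to bound the derivatives
\begin{equation}\label{derivs}
\V T_\rho'=-\V k_\rho-(1/z)'S^{-1}\V S\psi,\qquad
N_\rho'=-S^{-1}\V S\cdot\vt_\rho\V S\psi-Z'\psi,
\end{equation}
in terms of $d$ and $W$.

\begin{hyp}\label{hyp-delta}
In addition to Hyp.~\ref{hyp-K}, a number $\delta>0$ is fixed, and
$$
S\ge256,\qquad\kappa\le K,\qquad\delta\le\lambda\le K,\qquad S\sigma\le\rho\le1/S.
$$
\end{hyp}

The symbols $O(\cdot)$ and $o(1)$ refer to the limit $S\to\infty$. They are
uniform in all parameters allowed by Hyp.~\ref{hyp-delta}, but may depend on
$\delta$. \emph{The constants $\const$ remain independent of $\delta$.} Notice
that $\eta_\rho=o(1)$ and $1/g_\rho=O(S^{1/2})$.

We call a family of operators $X$ on $\sD$ \emph{admissible} if, for every fixed
$\Lambda\ge1$, we have $\|XP_{\Lambda\rho}\|=O(1)$ and $X$ maps
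$\Ran P_{\Lambda\rho}$ into $\Ran P_{\Lambda'\rho}$, for some fixed $\Lambda'$. We
write $X\approx Y$ if $\|(X-Y)P_{\Lambda\rho}\|=o(1)$ for every fixed $\Lambda$.
Among admissible operators this relation is preserved by products. For vectors,
$\approx$ means that the norm of the difference is $o(1)$.

The operators $f(h/\rho)$ with $f\in C_0^\infty(\RR)$ are admissible. By
Lem.~\ref{lem-asy}, so are $\V a^\pm(q)$ and $\V a^{\pm\dagger}(q)$, if
$q=\rho^{-1/2}\tilde q(\cdot/\rho)$ with $\tilde q$ in a bounded subset of
$C_0^\infty((\frac14,4))$. Only such $q$ are considered below; $q_\rho$ and
$q_\rho'$ are examples. A further admissible triple is the \emph{slow spin}
$$
\V x:=S^{-1}\V S[\theta_\rho(|\cdot|)].
$$
Its components are self-adjoint, $\|\V x\|\le\const$, and
$\V x\psi=S^{-1}\theta_\rho\V S\psi$.

\begin{lemma}\label{lem-slow}
For every fixed $\Lambda\ge1$ and all $t\in\RR$,
\begin{equation}\label{slow}
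\|P_{\Lambda\rho}(\V x-S^{-1}\V S(t))P_{\Lambda\rho}\|=O\big((1+\rho|t|)S^{-1/2}\big).
\end{equation}
Furthermore, $[x_l,X]\approx0$ if $X$ is $f(h/\rho)$ or a component of $\V x$,
$\V a^\pm(q)$, or $\V a^{\pm\dagger}(q)$.
\end{lemma}

\begin{proof}
Write $P:=P_{\Lambda\rho}$. Let $f_1:=1_{[\rho,2\rho]}v$ and
$\V Y:=-\V\vp(f_1)/(2g\SP v{f_1/\omega})$. Then $\V S-\V Y$ is a multiple of
$\V F(f_1)$, and Lem.~\ref{lem-Weyl} gives
\begin{equation}\label{Y-bounds}
\|P(\V S-\V Y)P\|+\|(h+\rho)^{-1/2}\dot{\V Y}(h+\rho)^{-1/2}\|
=O(1/g_\rho)=O(S^{1/2}).
\end{equation}
Hence $\|P\dot{\V S}P\|=O(\rho S^{1/2})$. This implies \eqref{slow}, because
$S\V x$ is an average of $\V S(t)$ against a Schwartz function of $\rho t$ with
integral one. It also implies $\|P[x_l,e^{ith}]P\|=O(\rho|t|S^{-1/2})$, and thus
$[x_l,f(h/\rho)]\approx0$.

Next, let $P^\perp:=1-P_{(2\Lambda+2)\rho}$ and $\Xi:=P^\perp Y_lP$. Then
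$\Xi=h^{-1}P^\perp[h,Y_l]P+h^{-1}\Xi h$, and the last term has norm at most
$\|\Xi\|/2$. So $\|\Xi\|=O(S^{1/2})$ by \eqref{Y-bounds}. As $P^\perp x_lP=0$, we
conclude from \eqref{slow} and \eqref{Y-bounds} that
$\|(x_l-S^{-1}Y_l)P\|=o(1)$. The components of $\V Y$ commute. Therefore,
$\|P[x_l,x_m]P\|=o(1)$ for every $\Lambda$, which means $[x_l,x_m]\approx0$.

Finally, let $t:=\pm S^{1/4}/\rho$. Integration by parts gives
$|\SP v{e^{-ir\omega}q}|=O(\rho^{(s+1)/2}(\rho|r|)^{-5})$. Thus
$\V a^{\pm\dagger}(q)$ differs from the operator \eqref{Duhamel} by
$O(g_\rho S(\rho|t|)^{-4})=o(1)$ in norm. The operator \eqref{Duhamel} commutes
with $\V S(t)$. By \eqref{slow} we may replace $x_l$ by $S^{-1}S_l(t)$ in
$P[x_l,a_m^{\pm\dagger}(q)]P$, at the cost of $O(S^{-1/4})$. Hence this
expression and its adjoint are $o(1)$, for every $\Lambda$.
\end{proof}

We now introduce an operator on $\HR_\sigma^3$ and two triples of vectors,
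$$
\beta\V\xi:=\pi\lambda z\,\V x\times\V\xi,\qquad
\V\xi^\pm:=\V a^{\pm\dagger}(q_\rho)\psi.
$$
The matrix entries of $\beta$ are self-adjoint and anti-symmetric in their
indices. So $\beta$ is skew-adjoint and
\begin{equation}\label{skew}
\|(1\pm\beta)^{-1}\|\le1.
\end{equation}

\begin{lemma}\label{lem-linear}
$\|(1+\beta)\V\xi^+-(1-\beta)\V\xi^-\|\le2\pi\lambda^{1/2}d(\rho)+o(1)$.
\end{lemma}

\begin{proof}
Let $G(\nu):=\rho\vt_\rho(\nu)/\nu$ and $\hat{\V F}:=\V F/(\rho g_\rho)$. By
\eqref{F-bound}, $\|P_{8\rho}\hat{\V F}P_{8\rho}\|\le\const$. The first relation in
\eqref{j-eq} gives
\begin{equation}\label{lin1}
\frac{\vt_\rho\V j_{4\rho}}{g_\rho S}=-\frac i{2S}\,G(h)
\big(\hat{\V F}\times\theta_{4\rho}\V S\psi-\V S\times\theta_{4\rho}\hat{\V F}\psi\big).
\end{equation}
By \eqref{in-out}, \eqref{asy-bound}, and \eqref{M-bound}, the terms containing
$M$ in $\hat{\V F}[w_\rho]$ and $\hat{\V F}[G]$ are $\approx0$. Since
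$(\rho/\omega)^\ve=1+o(1)$ on the support of $\vt_\rho$, we get
\begin{equation}\label{lin2}
\hat{\V F}[w_\rho]\approx\tfrac12\V\Sigma(\rho^{\ve/2-1}vw_\rho),\qquad
G(h)\hat{\V F}\psi\approx\tfrac12(\V\xi^++\V\xi^-).
\end{equation}
By Lem.~\ref{lem-slow},
$$
S^{-1}G(h)\V S\times\theta_{4\rho}\hat{\V F}\psi\approx\V x\times G(h)\hat{\V F}\psi,
\qquad S^{-1}\theta_{4\rho}\V S\psi\approx\theta_{\rho/4}\V x\psi.
$$
Between $G(h)$ and $\theta_{\rho/4}$ we may replace $\hat{\V F}$ by
$\hat{\V F}[w_\rho]$. By \eqref{lin2} and Lem.~\ref{lem-slow} we may then move
$\V x$ to the left, which gives
$$
S^{-1}G(h)\hat{\V F}\times\theta_{4\rho}\V S\psi\approx-\V x\times G(h)\hat{\V F}\psi.
$$
Therefore, the right hand side of \eqref{lin1} is
$\approx\frac i2\V x\times(\V\xi^++\V\xi^-)$. Together with \eqref{S-D} this shows
$$
2\pi ig_\rho\,\vt_\rho(\V S\psi-z\V j_{4\rho})
\approx\V\xi^+-\V\xi^-+\beta(\V\xi^++\V\xi^-).
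$$
On the left we may evaluate $z$ at $4\rho$ instead of $\rho$. Indeed, this
changes $z$ by $O(1/S)$, while $g_\rho\|\vt_\rho\V j_{4\rho}\|\le\const$ by
\eqref{j-eq}. After this change the norm of the left hand side is at most
$2\pi g_\rho S\|\vt_\rho\V T_{4\rho}\|=2\pi\lambda^{1/2}d(\rho)$.
\end{proof}

\begin{proposition}\label{prop-key}
Under Hyp.~\ref{hyp-delta}, the right hand sides of \eqref{derivs} satisfy
\begin{equation}\label{key}
\|P_{\rho/2}\V T_\rho'\|+\lambda\|P_{\rho/2}N_\rho'\|
\le\const\big(\lambda^{1/2}d(\rho)+\lambda^2W^{1/2}\big)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
We write $\doteq$ between vectors whose difference is bounded in norm by the
right hand side of \eqref{key}. Define
$$
U^\pm:=1+\frac{2(\beta^2\mp\beta)}{1+\pi^2\alpha^2}.
$$
Then
\begin{equation}\label{Cayley}
(1\pm\beta)U^\pm=(1\mp\beta)\pm\frac{2(\beta^3+\pi^2\alpha^2\beta)}{1+\pi^2\alpha^2}.
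\end{equation}
Since the components of $\V x$ approximately commute, and since
$\alpha=\lambda z^2$,
$$
\beta^3+\pi^2\alpha^2\beta\approx-\pi^2\lambda^2z^2\,\beta\,(\V x\cdot\V x-Z).
$$
Moreover, Lem.~\ref{lem-slow} gives
$(\V x\cdot\V x-Z)\psi\approx\theta_{\rho/4}(\V x\cdot\V x-Z)\psi
\approx\theta_{\rho/4}N_\rho$, whence
\begin{equation}\label{length}
\|(\V x\cdot\V x-Z)\psi\|\le W^{1/2}+o(1).
\end{equation}
We apply \eqref{Cayley} to $\V\xi^\mp$ and commute $\V x\cdot\V x-Z$ through the
creation operator. By \eqref{asy-bound} and \eqref{length}, the last term of
\eqref{Cayley} then contributes at most $\const\lambda^2W^{1/2}+o(1)$. Now
Lem.~\ref{lem-linear} and \eqref{skew} yield
$$
\V\xi^\pm\doteq U^\pm\V\xi^\mp.
$$
Both sides have energy at most $6\rho$. We may therefore apply
$a_l^\mp(q_\rho')$ and move it to the right, using Lem.~\ref{lem-slow}, the
commutation relations, and $a_l^\mp(q_\rho')\psi=0$. Since
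$\SP{q_\rho'}{q_\rho}=\int\vt(\nu)\nu^{-s}\Id\nu=1+o(1)$, we arrive at
\begin{equation}\label{S-matrix}
a_l^\mp(q_\rho')\xi_m^\pm\doteq U^\pm_{ml}\psi,\qquad
a_l^\pm(q_\rho')\xi_m^\pm\approx\delta_{lm}\psi.
\end{equation}

It remains to take the anti-symmetric part and the trace of \eqref{S-matrix}. We
have $\sum_{l,m}\epsilon_{nlm}\beta_{ml}=2\pi\lambda zx_n$ and
$\sum_{l,m}\epsilon_{nlm}(\beta^2)_{ml}\approx0$. Thus \eqref{k-main} gives
$$
\V k_\rho\approx\tfrac1{8\pi}P_{\rho/2}
\big(\V a^-(q_\rho')\times\V\xi^+-\V a^+(q_\rho')\times\V\xi^-\big)
\doteq-\frac{\lambda z}{1+\pi^2\alpha^2}\,P_{\rho/2}\V x\psi.
$$
In view of \eqref{z-facts} and $P_{\rho/2}\V x\psi=S^{-1}P_{\rho/2}\V S\psi$, this
is the bound on $\V T_\rho'$.

Furthermore, $\sum_l\beta_{ll}=0$ and
$\sum_l(\beta^2)_{ll}=-2\pi^2\lambda^2z^2\,\V x\cdot\V x$. Using
$P_{\rho/2}\V S\vt_\rho=P_{\rho/2}\V S[w_\rho]^*\vt_\rho$, \eqref{S-D},
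\eqref{S-matrix}, and \eqref{length} we find
$$
\frac\lambda SP_{\rho/2}\V S\cdot\vt_\rho\V S\psi
=\frac1{4\pi^2}P_{\rho/2}\V D(q_\rho')^*\cdot(\V\xi^+-\V\xi^-)
\doteq\frac{2\alpha^2}{1+\pi^2\alpha^2}\,\psi.
$$
The last expression equals $-\lambda Z'\psi$ by \eqref{ODE}. This is the bound on
$N_\rho'$.
\end{proof}

\section{Weighted estimates}\label{sec-weights}

The bound on $N_\rho'$ in \eqref{key} deteriorates as $\lambda\downarrow0$. We
compensate for this by giving $V$ the weight $\lambda^{-5/4}$. Any exponent
strictly between $1$ and $3/2$ would do: the first restriction makes the
Gronwall factor independent of $\delta$, and the second one makes the initial
value small. In this section the constants $\const$ may also depend on
$\kappa_0$.

\begin{lemma}\label{lem-Gronwall}
Let $0<\kappa_0\le K$. As $S\to\infty$, we have $W\to0$, uniformly in
$\kappa\in[\kappa_0,K]$ and in all $g$, $\rho$, $\sigma$, and $\psi$ with
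$\lambda\le K$ and $S\sigma\le\rho\le\rho_0$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\min\{1,\kappa_0/2\}$. Let $u_1$ be the smallest
$u\ge S^{-1}\ln S$ with $\lambda(u)\ge\delta$. Since $y\le\lambda/\kappa$ and
$y\le\lambda u$, we have $y\le\delta/\kappa_0+o(1)$ for all $u\le u_1$ in the
range considered. Moreover,
$$
N_\rho=(1+S^{-1}-Z)\psi-S^{-2}\V S\cdot(1-\theta_\rho)\V S\psi.
$$
Hence Lem.~\ref{lem-weak} and \eqref{z-facts} imply
\begin{equation}\label{initial}
V\le\const\,\delta^{3/2}+o(1),\qquad W\le\const\,\delta^{1/2}+o(1),\qquad u\le u_1.
\end{equation}

For $u\ge u_1$, Hyp.~\ref{hyp-delta} is satisfied. The functions $V$ and $W$ are
locally Lipschitz continuous. Almost everywhere,
\begin{align*}
V'&=-S\SP{\V T_\rho}{\vt_{\rho/4}\V T_\rho}
+2\Re\SP{\V T_\rho}{\theta_{\rho/4}\V T_\rho'}\\
&\le-\|\vt\|_\infty^{-1}d(\rho/4)^2+2V^{1/2}\|P_{\rho/2}\V T_\rho'\|,\\
W'&\le2W^{1/2}\|P_{\rho/2}N_\rho'\|.
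\end{align*}
Put $\mathcal L:=\lambda^{-5/4}V+W$ and
$\Gamma(\rho):=\|\vt\|_\infty^{-1}\lambda^{-5/4}d(\rho)^2$, with $\lambda$ taken
at the scale $\rho$. Since $\lambda$ is increasing in $u$ and
$\delta\le\lambda\le K$, Prop.~\ref{prop-key} gives
\begin{align*}
\mathcal L'&\le-\Gamma(\rho/4)+\const\,\mathcal L^{1/2}
\big(\lambda^{-1/2}d(\rho)+\lambda\mathcal L^{1/2}+o(1)\big)\\
&\le-\Gamma(\rho/4)+\Gamma(\rho)+\const\,\lambda^{1/4}\mathcal L+o(1).
\end{align*}
We integrate from $u_1$ to $u$. Passing from $\rho$ to $\rho/4$ shifts $u$ by
$S^{-1}\ln4$. So the two $\Gamma$-terms cancel, up to a non-positive term and the
integral of $\Gamma$ over an interval of length $S^{-1}\ln4$. The latter is
$o(1)$, because $d=O(1)$ by \eqref{S-D}, \eqref{j-eq}, and \eqref{z-facts}.
Furthermore, $u-u_1\le\kappa_0^{-1}\ln(K/\delta)$ and
$\int_{u_1}^u\lambda^{1/4}\le4K^{1/4}/\kappa_0$. Gronwall's lemma and
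\eqref{initial} now yield
$$
W(u)\le\mathcal L(u)\le\const\,\mathcal L(u_1)+o(1)\le\const\,\delta^{1/4}+o(1),
$$
with $\const$ independent of $\delta$. We let $S\to\infty$ and then
$\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-flow}]
Fix $K>\max\{1,\kappa_0\}$. We always have $S^{-2}C(t)\le1+1/S$. From \eqref{ODE}
we read off $|Z'|\le2\lambda/(1+\pi^2\lambda^2)$. Together with \eqref{tail} this
gives, for $t=e^{Su}\ge1$,
\begin{equation}\label{tails}
0\le Z(u)-Z(\infty)\le\frac1{\kappa\max\{1,\lambda(u)\}},\qquad
0\le\frac{C(t)-C(\infty)}{S^2}\le\frac3{\kappa\lambda(u)}.
\end{equation}
If $\kappa>K$, then $Z(\infty)$ and $S^{-2}C(\infty)$ are both at least $1-9/K$,
by \eqref{tails} and Thm.~\ref{thm-all-S}. If $\alpha_0>K/2$, then both are at
least $1-6/(\kappa_0K)$, by \eqref{tails} and by \eqref{lower} with $\rho=1$.

Now let $\kappa\le K$ and $\alpha_0\le K/2$. Since
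$|\SP\psi{N_\rho}|\le W^{1/2}$, we may let $\sigma\downarrow0$ in
Lem.~\ref{lem-Gronwall} to get
\begin{equation}\label{mu-Z}
S^{-2}\int\theta_\rho\,\Id\mu-Z(S^{-1}\ln(1/\rho))\longrightarrow0,
\end{equation}
uniformly in $\rho\le\rho_0$ with $\lambda\le K$. Let $t=e^{Su}$ with
$\lambda(u)\le K/2$. For $E\ge0$, we have
$$
\theta_{1/(St)}(E)-2/S\le e^{-tE}\le\theta_{S/t}(E)+e^{-S}.
$$
The scales $1/(St)$ and $S/t$ correspond to $u\pm S^{-1}\ln S$, and
$|Z'|\le1/\pi$. So \eqref{mu-Z} implies $S^{-2}C(t)-Z(u)\to0$, uniformly. (If
$S/t>\rho_0$, then $Z(u)\to1$ and the trivial upper bound on $C(t)$ suffices.) By
\eqref{tails}, neither $S^{-2}C$ nor $Z$ varies by more than $6/(\kappa_0K)$ in
the remaining range $\lambda(u)\ge K/2$.

Altogether, the upper limit of the supremum in the theorem is at most
$12/(K\min\{1,\kappa_0\})$. We conclude by letting $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor-threshold}]
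If $\kappa\le1/\pi$ and $\alpha_0\le\alpha_+$, then the solution of \eqref{flow}
is bounded, so that $Z=\alpha/\lambda\to0$. In all other cases $\alpha$ increases
to infinity, and
$$
\frac{\Id\ln Z}{\Id\alpha}=-\frac2{\kappa(1+\pi^2\alpha^2)-2\alpha}.
$$
Hence $Z(\infty)$ equals the right hand side of \eqref{order}, which is
increasing in $\alpha_0$ and in $\kappa$. For $\kappa>1/\pi$,
$$
\int_0^\infty\frac{2\,\Id\alpha}{\kappa(1+\pi^2\alpha^2)-2\alpha}
=\frac{\pi+2\arcsin(1/(\pi\kappa))}{\sqrt{\pi^2\kappa^2-1}}.
$$
All three assertions now follow from the uniform convergence in
Thm.~\ref{thm-flow}.
\end{proof}

\appendix

\section{Ground states of total spin $S$}\label{app-PF}

The following lemma was used in Sect.~\ref{sec-IR}. Its proof is a standard
Perron-Frobenius argument, which we include for completeness.

\begin{lemma}\label{lem-PF}
For every $\rho\in(0,1]$, the ground state space of $H_\rho$ contains the spin $S$
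representation of {\rm SU(2)}.
\end{lemma}

\begin{proof}
Let $\rho<1$, the case $\rho=1$ being trivial. Let $m_0\in\{0,\frac12\}$ be such
that $S-m_0$ is an integer. Every irreducible component of the ground state space
contains a vector with $J_3=m_0$. The product $\Omega_0$ of the Fock vacuum with
the spin state $S_3=m_0$ generates a spin $S$ representation. Hence it suffices
to find a ground state which is not orthogonal to $\Omega_0$.

We pass to circular polarizations, $a_{(\pm)}:=(a_1\mp ia_2)/\sqrt2$, and change
the sign of all fields. Then we apply the Weyl transformation
$a_{3,\omega}\mapsto a_{3,\omega}-gSv(\omega)/\omega$. These transformations
commute with $J_3$. They turn $H_\rho$ into $\Id\Gamma(\omega)+cS_3+c'-gR$, with
real constants $c,c'$ and
$$
R:=(S+S_3)\vp_3(v)+2^{-1/2}S_-\big(a_{(+)}^\dagger(v)+a_{(-)}(v)\big)
+2^{-1/2}S_+\big(a_{(+)}(v)+a_{(-)}^\dagger(v)\big).
$$
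They turn $\Omega_0$ into a coherent state with non-negative components.

We regard vectors as functions of the eigenvalue $m$ of $S_3$ and of the boson
variables. Then $R$ has a non-negative kernel, and the remaining terms are
multiplication operators. Taking absolute values therefore does not increase the
energy. So there is a non-negative ground state $\phi$ with $J_3=m_0$. Its
components are labeled by $m$ and the boson numbers $n_+,n_-,n_3$, where
$m+n_+-n_-=m_0$. If one component of $\phi$ vanishes, then so does the
corresponding component of $R\phi$. Since $v>0$, all components connected to it by
a term of $R$ then vanish too.

Every label is connected in this way to $(m_0,0,0,0)$. Indeed, if $n_++n_->0$,
then $|m_0|\le S$ shows that we can remove a circularly polarized boson. Once
$n_+=n_-=0$, we have $m=m_0>-S$ and can lower $n_3$. Hence the vacuum component of
$\phi$ is strictly positive, and so is its overlap with the transformed vector
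$\Omega_0$.
\end{proof}

\section{List of symbols}\label{app-symbols}

\begin{tabular}{ll}
$\ve$, $v$, $H_\sigma$, $E_\sigma$, $\mu_\sigma$, $\mu$, $C$&Subsect.~\ref{ssec-results}\\
$\kappa$, $\alpha_0$, $\lambda$, $Z$, $\alpha$, $\alpha_\pm$&\eqref{def-lambda}--\eqref{flow}\\
$h$, $P_\rho$, $\sD$, $\V L(f)$, $\V J$, $\V F(f)$&Subsect.~\ref{ssec-Fock}\\
$X[f]$, $\theta_\rho$, $\vt_\rho$, $w_\rho$, $\zeta$, $\V F$, $M$, $\V a^\pm$,
$\V\Sigma$, $\V D$&Subsect.~\ref{ssec-asy}\\
$\Delta$, $y$, $\chi_k$, $\mm_\rho$&Sect.~\ref{sec-IR}\\
$\rho_0$, $g_\rho$, $q_\rho$, $q_\rho'$, $\eta_\rho$, $\V\tau$, $\V k_\rho$,
$\V j_\rho$&Sect.~\ref{sec-j}\\
$u$, $z$, $\V T_\rho$, $N_\rho$, $V$, $W$, $d$, $\V x$, $\beta$,
$\V\xi^\pm$&Sect.~\ref{sec-scatt}
\end{tabular}

\end{document}
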